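\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Anomalous nucleation in an exactly solvable driven lattice gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of two species of particles, driven in opposite directions on two lanes of length $L$, suggest that a single macroscopic jam exists only for intermediate $L$. We prove this scenario for a lattice gas with local rules and the same conservation laws. The second lane is represented by letting clusters of up to three particles move unhindered, while larger ones are slowed to a rate of order $\gamma$. Both crossovers are located sharply for small $\gamma$. In a dilute system, the jam appears when the number of particles passes a threshold proportional to $\ln(1/\gamma)$. At fixed density $\rho$, its peak in the cluster size distribution is lost at $L_c\simeq\rho/[16(1-\rho)^2\gamma^6]$, having moved to half of its mean-field position. The boundary between monotonic and bimodal distributions thus first rises with $L$ and then vanishes as $L^{-1/6}$. For the original two-lane dynamics, the corresponding statements remain conjectures.
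\end{abstract}

\maketitle

{\it Introduction.} Systems driven far from equilibrium can order in one dimension, even when their dynamics is local. They can also appear ordered at every size within reach of a computer and still be homogeneous in the thermodynamic limit \cite{RSS}. No general theory distinguishes these cases, so models that can be analyzed at all system sizes are valuable.

A well-known example involves two species of particles, driven in opposite directions on a $2\times L$ lattice and exchanging places at a small rate $\gamma$. Simulations show a jam of size proportional to $L$, although a single lane has none \cite{KSZ}. From a conjectured correspondence with a zero-range process, Kafri {\em et al.} argued that this jam must dissolve for large $L$ \cite{KLMST}. Georgiev, Schmittmann and Zia \cite{GSZ} then measured the residence distribution $p(s)$, the probability that a given particle lies in a cluster of size $s$. They found that the boundary $\gamma_c(\rho,L)$ between monotonic and bimodal distributions moves {\em non-monotonically} with $L$, and proposed three stages: freely moving ``travellers'', one jam, and many jams. Their mean-field theory equates the currents carried by the jam and by the travellers. It gives a jam size, but it does not give $p(s)$ or the second crossover, and it overestimates the jam in their largest dilute system. Whether $\gamma_c\to0$ as $L\to\infty$ was left open.

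The closest analytic work concerns zero-range processes and other factorized states with a single conserved mass. Kafri {\em et al.} showed, in the grand canonical ensemble, that fast rates for small domains produce a very large correlation length, and proposed this as the mechanism on two lanes \cite{KLMT}. Evans, Majumdar and Zia found that weights decaying as $s^{-3/2}$ give a ``pseudocondensate'' when the density grows with the system size \cite{EMZ}. Finite-size switching between fluid and condensed states is known in models with a true transition \cite{CG}, and cluster sizes for weights that depend on the system size were studied recently \cite{BCGJ}. To our knowledge, the full sequence of \cite{GSZ} has not been derived for any lattice gas.

In this letter, we derive it for a two-species model that realizes the mechanism of \cite{KLMT} with rules of finite range. Both particle numbers are held fixed, as in the simulations. Our main tool is an exact form of the current balance of \cite{GSZ}. It controls the individual ratios $p(s+1)/p(s)$, and hence the boundary $\gamma_c$ itself. The model is a modification of the two-lane dynamics, and we do not settle the conjecture of \cite{KLMST} for the original rules. Below, we define the model, state the results, and then prove them.

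{\it The model.} A ring of $2L$ sites holds $\rho L$ positive and $\rho L$ negative particles. There are $N=2\rho L$ particles in all, and $M=2L-N\ge2$ holes, denoted $0$. An $s$-cluster is a maximal run of $s$ occupied sites. The allowed moves are
\[
+0\to0+,\qquad 0-\to-0,\qquad +-\to-+ .
\]
Each occurs at rate $u(s)$, where $s$ is the size, before the move, of the cluster containing the moving particles:
\begin{equation}
u(1)=u(2)=u(3)=1,\qquad u(4)=2\gamma,\qquad u(s)=\gamma\quad(s\ge5).
\end{equation}
We take $0<\gamma\le1/2$. A rate depends only on sites within distance four of the bond.

These rates imitate the second lane. Three particles cannot block two lanes. Four can, and this smallest blockage is undone by an exchange in either lane. In a large system, a cluster with $s\gg1$ carries the current $(\gamma/4)[1+3/(2s)+\dots]$, which is the form used in \cite{GSZ}. Unlike the original model, ours has a single file of sites, and it also slows the particles leaving a large cluster.

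We will use three combinations of the parameters,
\begin{equation}
x=\frac{2N}{\gamma M}=\frac{2\rho}{\gamma(1-\rho)},\qquad
\Delta=\Big(1-\frac1x\Big)N,\qquad
\theta=\frac{4\gamma^6M^2}{\Delta}.
\end{equation}
For small $\gamma$, the traveller current $\rho/2$ reaches the capacity $\gamma/4$ of a jam at $x=1$. For $x>1$, the excess mass $\Delta$ is the mean-field size of the jam. At fixed $(\rho,\gamma)$, $\theta$ is proportional to $L$.

{\it Exact results.} We call $p$ {\em monotonic} if it decreases strictly over the whole range $1\le s\le N$. We say that it has a {\em second peak} if $p(s+1)>p(s)$ for some $s$. Our four results describe the steady state in order of increasing system size.

{\bf Theorem 1} (small systems). {\em For each even $N\ge4$ there is a number $x_c(N)>1$ with the following property. At fixed $N$ and $x$, and for sufficiently small $\gamma$, $p$ is monotonic if $x<x_c(N)$ and has a second peak if $x>x_c(N)$. Moreover, $x_c(N)=1+\sqrt{2/N}+O(1/N)$.}

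When it first appears, the second peak has very little weight. The next result tells us when a jam becomes typical. For a small fixed $\delta>0$, call a configuration {\em jammed} if one cluster has a size within $\delta N$ of $\Delta$ and all others are smaller than $\delta N$.

{\bf Theorem 2} (nucleation). {\em Let $\gamma\to0$, $N\to\infty$ and $\theta\to0$. If $x>1$ is fixed, the system is jammed with probability $Q/(1+Q)+o(1)$, where}
\begin{equation}
Q=\frac{8x\,\gamma^2\,e^{N\lambda(x)}}{(x-1)^{3/2}(x+1)^{1/2}},\qquad \lambda(x)=\ln x-1+\frac1x .
\label{Q}
\end{equation}
{\em With probability $1/(1+Q)+o(1)$, no cluster has more than three particles. If instead $\rho$ is fixed, the system is jammed with probability tending to one.}

At fixed $x$, the jam therefore appears at $N=2\ln(1/\gamma)/\lambda(x)+O(1)$, and it remains single as long as $N\ll\gamma^{-4}$. It breaks up when $\theta$ is of order one.

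{\bf Theorem 3} (break-up). {\em Let $\gamma\to0$, with $x$ bounded below by a constant larger than one and $\theta$ tending to a limit in $(0,\infty)$, also denoted $\theta$. Uniformly for $y=s/\Delta$ in compact subsets of $(0,1)$,}
\begin{equation}
Np(s)\to\varphi(y)=\sqrt{\frac\theta\pi}\;\frac{e^{-\theta y/(1-y)}}{y^{1/2}(1-y)^{3/2}} .
\label{phi}
\end{equation}
{\em If $\theta>1/2$, then $p$ is eventually monotonic. If $\theta<1/2$, then, apart from windows of width $o(\Delta)$ at the turning points, $p$ increases for $y_-<y<y_+$ and decreases elsewhere, where}
\begin{equation}
y_\pm=\tfrac18\Big[5-2\theta\pm\sqrt{(1-2\theta)(9-2\theta)}\Big].
\label{ypm}
\end{equation}

The second peak thus lies at $s_o\simeq y_+\Delta$. It moves from $\Delta$ to $\Delta/2$ as $\theta$ grows, and disappears at
\[
L_c\simeq\frac{\rho-\gamma(1-\rho)/2}{16(1-\rho)^2\gamma^6}.
\]
The function $\varphi$ itself is known. It is the size-biased version of the pseudocondensate profile of \cite{EMZ}, and it also occurs in the additive coalescent \cite{AP}. Here it arises at finite density, with two conservation laws. The statements about monotonicity do not follow from this scaling limit and require a separate argument.

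{\bf Theorem 4} (large systems). {\em There is an absolute constant $N_0$ such that, for every $\gamma\le1/2$, $p$ is monotonic whenever $N\ge N_0$ and $\gamma^6M^2\ge128N$. As $L\to\infty$ at fixed $(\rho,\gamma)$, $p(s)$ converges to a normalized distribution with tail proportional to $s^{-1/2}e^{-\xi s}$, where $\xi>0$. With probability tending to one, no cluster exceeds $(1+o(1))\xi^{-1}\ln L$. For small $\gamma$ at fixed $\rho$, $\xi\simeq4\gamma^6(1-\rho)^2/\rho^2$.}

Together, these results establish the scenario of \cite{GSZ} for our model. Choose an even $N_1\ge4$, then $1<x<x_c(N_1)$, and then $N_2>N_1$ with $x_c(N_2)<x$. Let $1/\rho$ be a large integer and set $\gamma=2\rho/[x(1-\rho)]$. At this {\em one} point $(\rho,\gamma)$, $p$ is monotonic for $L=N_1/(2\rho)$, has a second peak for $L=N_2/(2\rho)$, and is monotonic for all large $L$. The rising and falling branches of the boundary are
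\begin{equation}
\gamma_c(\rho,L)\simeq
\begin{cases}
2\rho\,\big[1-(\rho L)^{-1/2}+O(1/\rho L)\big], & \rho\to0\text{ at fixed }\rho L,\\[1mm]
\big[\rho/(16(1-\rho)^2L)\big]^{1/6}, & L\to\infty\text{ at fixed }\rho .
\end{cases}
\label{gc}
\end{equation}
The first line is Theorem 1. For the second, pass to subsequences along which $\gamma^6M^2/N$ has a limit in $[0,\infty]$. Theorem 2 applies if this limit is zero, Theorem 3 if it is finite and positive, and Theorem 4 if it is infinite.

{\it Analytic arguments.} We first find the steady state, then treat the constraint of charge neutrality, and then derive the current balance. The theorems follow from these three steps. The letter $c$ denotes positive constants that may change from line to line.

({\em i}) {\em The steady state.} The holes divide the ring into $M$ intervals, each holding a possibly empty word $\tau$ in the letters $\pm$. Following \cite{DEHP,DJLS}, represent $+$ by $1+A$ and $-$ by $1+A^T$, where $A$ is the shift matrix with $A_{i,i+1}=1$ for $i\ge0$. Let $[\tau]$ be the $(0,0)$ entry of the product. Since $AA^T=1$ and the first column of $A$ vanishes,
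\begin{equation}
[\tau\,{+}{-}\,\tau']=[\tau\,{+}\,\tau']+[\tau\,{-}\,\tau'],\qquad [{-}\,\tau]=[\tau\,{+}]=[\tau].
\label{alg}
\end{equation}
We claim that the stationary weight is the product, over all intervals, of
\[
w(\tau)=\frac{[\tau]}{u(1)\cdots u(s)},
\]
where $s$ is the length of $\tau$. The denominator is the usual one for zero-range processes and for queues with variable service speed \cite{Kelly}.

To check the claim, let $\tau$ have letters $\sigma_1,\dots,\sigma_s$, and let $w_i$ be the weight of $\tau$ with its $i$th letter deleted. We omit the common factor from the other words. By (\ref{alg}), the net gain of probability through the bond $(i,i+1)$ is $\sigma_{i+1}w_{i+1}-\sigma_iw_i$. The sum over the word is $\sigma_sw_s-\sigma_1w_1$. If $\sigma_1=-$, the exit of this particle gives a loss $u(s)w(\tau)=w_1$. If $\sigma_1=+$, it can have arrived from the end of the preceding word $\tau'$. This gives a gain $w_1$, because $u(|\tau'|+1)\,w(\tau'{+})=w(\tau')$. In both cases $-\sigma_1w_1$ is cancelled, and the right end behaves in the same way. The allowed moves are those of the irreducible process of \cite{DJLS}, so this is the only steady state.

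The number $[\tau]$ counts paths from height $0$ to height $0$ that never become negative, where each $+$ is an up or a level step and each $-$ is a down or a level step. We regard such a signed path as part of the state of the interval. For length $s$, with $U$ up steps and $g=s-2U$ level steps, the number of signed paths is
\begin{equation}
\frac{s!\;2^{g}}{U!\,(U+1)!\,g!}.
\label{paths}
\end{equation}
Decomposing at the first step shows that their generating function, with fugacities $z_\pm$ for the two species, obeys $\Phi=(1+z_+\Phi)(1+z_-\Phi)$. Lagrange inversion then gives the number of ways to fill $m\ge1$ intervals with $k$ positive and $l$ negative particles:
\[
\nu_m(k,l)=\frac mT\binom Tk\binom Tl,\qquad T=m+h,\quad h=k+l .
\]
In particular, $\nu_m(k-1,l)/\nu_m(k,l)=k(k+m)/[T(T-1)]$. In terms of the charge $q=k-l$,
\begin{equation}
\frac{\nu_m(k-1,l)+\nu_m(k,l-1)}{\nu_m(k,l)}=\frac12R(m,h,q),\qquad
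R=1+\frac{T+q^2-m^2}{T(T-1)} .
\label{R}
\end{equation}
We set $R=0$ when $h=0$. Since $|q|\le h$, we always have $0\le R\le2$.

Now multiply all weights by the constant $(\gamma/4)^N$. A signed path of length $s$ then has weight $a_s4^{-s}$, with $a_s=\gamma^s$ for $s\le3$ and $a_s=\varepsilon\equiv\gamma^3/2$ for $s\ge4$. We split $a_s=\varepsilon+(a_s-\varepsilon)$ and label the interval {\em heavy} or {\em light}, respectively. A light interval holds at most three particles, while a heavy one can have any length, including zero. Given their contents, the intervals are heavy independently, each with probability at least $\varepsilon$.

Let $P$ be the law under which the intervals are independent, with these weights divided by their sum $\Omega=1+\gamma/2+O(\gamma^2)$. The steady state is $P$ conditioned on total mass $N$ and total charge zero. Since $\Phi=4$ at $z_\pm=1/4$, an interval is heavy under $P$ with probability $\eta=4\varepsilon/\Omega\simeq2\gamma^3$. Thus $(\eta M)^2\simeq\theta\Delta$. Summing $\nu_m$ over $k$ shows that $m$ heavy intervals have total mass $h$ with probability
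\begin{equation}
f_m(h)=\frac mT\binom{2T}h4^{-T}\le\frac{m}{\sqrt\pi\,h^{3/2}},\qquad
f_m(h)\simeq\frac{m\,e^{-m^2/h}}{\sqrt\pi\,h^{3/2}} .
\label{f}
\end{equation}
The second form follows from Stirling's formula, for $h\to\infty$ and $1\le m=O(\sqrt h)$.

Let $B$ be the mass in light intervals, and let $K$ be the number of light intervals of length one. Both are sums of bounded independent variables. For $\gamma\to0$ and $x>1$, both have mean $N/x+o(N)$. Chernoff's bound therefore gives, for each fixed $\delta>0$,
\begin{equation}
P\big(|B-N/x|>\delta N\ \text{ or }\ |K-N/x|>\delta N\big)=O(e^{-cN}).
\label{light}
\end{equation}

({\em ii}) {\em Neutrality.} The charges on up and down steps cancel, so the charge of an interval is the sum of the signs on its level steps. Under $P$, these signs are independent and symmetric. If there are $G$ level steps in all ($G$ is even), the system is neutral with probability
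\[
\omega(G)=2^{-G}\binom G{G/2}\simeq\sqrt{\frac2{\pi G}},\qquad \frac{\omega(G-2)}{\omega(G)}=\frac G{G-1}.
\]
In the steady state, the $G$ signs are uniformly distributed subject to having sum zero. A set of $g\ge1$ of them therefore has mean square charge
\begin{equation}
\frac{g(G-g)}{G-1}\le g .
\label{var}
\end{equation}

Next we control the number $g$ of level steps in an interval of length $s$. Comparing consecutive values of $U$ in (\ref{paths}) gives, for any function $\psi$,
\[
E\big[g(g-1)\,\psi(g-2)\big]=E\big[(s-g)(s-g+2)\,\psi(g)\big].
\]
The choices $\psi=1$ and $\psi(g)=g$ yield
\[
Eg=v(s)\equiv\frac{s(s+2)}{2s+1},\qquad {\rm Var}\,g=\frac{2(s^2-1)}{4s^2-1}\,v(s)\le\frac{v(s)}2 .
\]
Note that $v(1)=1$ and $s/2\le v(s)\le\min(s,\,s/2+3/4)$.

Fix any lengths $s_i$ with sum $N$. Then $G$ has mean $V=\sum_iv(s_i)\in[N/2,N]$ and variance at most $N/2$. By Chebyshev's inequality, a deviation by $\delta N$ has probability $O(1/N)$. Hence, uniformly in the lengths,
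\begin{equation}
P(\text{neutral}\mid\text{lengths})=(1+o(1))\sqrt{2/(\pi V)} .
\label{neutral}
\end{equation}
We will use two consequences. First, neutrality changes the probability of any event involving only lengths and labels by a bounded factor. Second, given the lengths, the number of level steps in any specified set of intervals lies within $\delta N$ of its $P$-mean with steady-state probability $1-O(N^{-1/2})$.

({\em iii}) {\em The exact current balance.} Mark one interval, and let $\Pi(s)$ be the probability that it has length $s$, so that $p(s)=Ms\Pi(s)/N$. Write $\langle\cdot\rangle_s$ for steady-state averages given this length, and $q$ for the charge of the marked interval. Inside such averages, $m$, $h$ and $q'$ denote the number, mass and charge of the heavy intervals among the other $M-1$. The count $K$ also refers to these other intervals.

Let $2j_t(s)$ and $2j_c(s)$ be the mean rates at which particles enter and leave the marked interval. Its length changes in unit steps, so stationarity requires
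\begin{equation}
\frac{p(s+1)}{p(s)}=\Big(1+\frac1s\Big)\frac{j_t(s)}{j_c(s+1)} .
\label{balance}
\end{equation}
By (\ref{alg}) and (\ref{R}), $j_c(s)=\frac14u(s)\langle R(1,s,q)\rangle_s$. Writing $j_t=\frac14\gamma I$, we obtain
\begin{equation}
\frac{p(s+1)}{p(s)}=\frac{\gamma}{u(s+1)}\,\frac{I(s)}{D(s)},\qquad
D(s)=1+\frac{s\langle q^2\rangle_{s+1}-2(s+1)}{(s+1)^2(s+2)} .
\label{ratio}
\end{equation}

We need two bounds on $D$. There are absolute constants $\delta_0,c_0>0$ such that, for large $N$,
\begin{equation}
D(s)\ge1-\frac2{(s+1)(s+2)}\quad(s\ge1),\qquad
D(s)\ge1+\frac{c_0}s\quad(4\le s\le\delta_0N).
\label{D}
\end{equation}
The first is immediate. It shows that $p(s+1)/p(s)\le\frac34I(s)$ for $s=1,2,3$.

For the second, note from ({\em ii}) that the other intervals contain $G'\ge N/4$ level steps with probability $1-o(1)$. Given $G'$, the number $g$ of level steps in the marked interval has its $P$-law, reweighted by $\omega(G'+g)$. This weight varies by a factor $1+O(\delta_0)$ over the range of $g$. With (\ref{var}), we get $\langle q^2\rangle_{s+1}\ge[1-O(\delta_0)-o(1)]\,v(s+1)$. For $s\ge4$ we have $2(s+1)\le\frac{11}{14}s\,v(s+1)$. For small $\delta_0$, the numerator in $D$ is therefore at least $s\,v(s+1)/7$, which proves the bound.

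To compute $I$, let $Z(k,l)$ be the total weight of the other $M-1$ intervals when they hold $k$ positive and $l$ negative particles. By (\ref{alg}), positive particles then enter the marked interval at the mean rate $(\gamma/4)Z(k-1,l)/Z(k,l)$, and similarly for negative ones. Thus
\[
I(s)=\frac12\Big\langle\frac{Z(k-1,l)+Z(k,l-1)}{Z(k,l)}\Big\rangle_s .
\]
Keep the labels and the light intervals fixed, and apply (\ref{R}) to the heavy intervals. Allowing for the factor $4^{-h}$ in the weights, each term in the denominator corresponds to $2R$ times that term in the numerator. This accounts for the whole numerator except the terms without any heavy interval. Those form a fraction at most $(1-\varepsilon)^{M-1}$ of it. Hence
\begin{equation}
I(s)=\frac{\langle R(m,h,q')\rangle_s}{1-r_s},\qquad 0\le r_s\le(1-\varepsilon)^{M-1}.
\label{I}
\end{equation}

Suppose that $m_0\equiv\varepsilon M/2\ge c\sqrt N$. Whatever the contents of the intervals, $m$ dominates a binomial variable with mean $\varepsilon(M-1)$. So $m<m_0$ has probability $O(e^{-c\sqrt N})$, for every $s$. By (\ref{var}), the conditional mean of $q'^2$ is at most $h\le T$. Therefore
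\begin{equation}
I(s)\le1+\Big\langle\frac{2T-m^2}{T(T-1)}\,{\bf 1}_{m\ge m_0}\Big\rangle_s+O(e^{-c\sqrt N}).
\label{Iheavy}
\end{equation}
A second bound comes from placing the missing particle in an empty interval and labelling it light. This multiplies the weight by $(\gamma-\varepsilon)/4$, and at least $M-N$ empty intervals are available. Counting both species, each resulting state is produced $K$ times. For $M>N$, we conclude that
\begin{equation}
I(s)\le\frac{2\langle K\rangle_s}{(\gamma-\varepsilon)(M-N)} .
\label{Ilight}
\end{equation}

({\em iv}) {\em Proof of Theorem 1.} At fixed $N$ and $x$, we have $M=O(1/\gamma)$. An interval of length two or more has weight $O(\gamma^2)$. Up to a relative error $O(\gamma)$, the particles outside the marked interval are therefore isolated, and
\[
\Pi(s)\propto a_sf_1(s)\,\frac{(N/x)^{N-s}}{(N-s)!}\;E\,\omega(N-2U_s),
\]
where $U_s$ has the law (\ref{paths}). Let $\chi(s)$ be the ratio of the last factor at $s+1$ to that at $s$. Then
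\[
\frac{p(s+1)}{p(s)}\simeq\frac{\gamma}{u(s+1)}\;x\,\kappa(s)\,\frac{(N-s)\chi(s)}N,\qquad
\kappa(s)=\frac{(s+1)f_1(s+1)}{sf_1(s)}=1-\frac{s-3}{2s(s+3)} .
\]
This tends to zero for $s=1,2$, and to a positive multiple of $x$ for $3\le s<N$. We define $1/x_c(N)$ as the largest of these coefficients.

By (\ref{paths}), the ratio $P(U_{s+1}=U)/P(U_s=U)\propto1/(s+1-2U)$ increases with $U$. The ratio $P(U_{s+1}=U+1)/P(U_s=U)\propto(s-2U)/[(U+1)(U+2)]$ decreases with $U$. So $U_{s+1}$ lies stochastically between $U_s$ and $U_s+1$. Since $N-2U_s\ge\max(N-s,2)$, the recursion for $\omega$ gives
\[
N-s\le(N-s)\chi(s)\le N-s+2 .
\]
Every coefficient is therefore below one, and the coefficient for $s=3$ is below $1/2$. For large $N$,
\[
\frac1{x_c(N)}=\max_{s\ge4}\ \kappa(s)\Big(1-\frac sN\Big)+O(1/N)=1-\sqrt{2/N}+O(1/N),
\]
because $\kappa(s)=1-1/(2s)+O(s^{-2})$. The maximum lies at $s\simeq\sqrt{N/2}$.

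({\em v}) {\em Proof of Theorem 2.} Let $P_1$ be the $P$-probability that the mass is $N$ and some interval is heavy. Let $P_0$ be the probability that the mass is $N$ and none is heavy.

We have $P_1=E[f_m(N-B);\,m\ge1]$. For any function $\psi$, $E[m\psi(B)]=\eta M\,E\psi(B')$, where $B'$ is the light mass of $M-1$ intervals. We use the bound in (\ref{f}) when $B$ is close to $N/x$, and $f_m\le m$ otherwise. With (\ref{light}), this gives
\begin{equation}
P_1\le(1+o(1))\,\frac{\eta M}{\sqrt\pi\,\Delta^{3/2}} .
\label{P1}
\end{equation}

For a lower bound, take a small $\delta'>0$. Let $E_i$ be the event that the mass is $N$, interval $i$ is heavy, and the other intervals hold $K$ light single particles, with $|K-N/x|\le\delta'N$, and at most $\delta'N$ further particles. The $E_i$ are disjoint. The requirement on the other intervals holds with $P$-probability $1-o(1)$. For the light intervals this follows from (\ref{light}). The heavy mass exceeds $\delta'N/2$ with probability at most
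\[
\eta M\sum_sf_1(s)\min\Big(1,\frac{2s}{\delta'N}\Big)=O\big(\sqrt{\theta/\delta'}\big)\to0 .
\]
On $E_i$, interval $i$ has length $\Delta+O(\delta'N)$. So $\sum_iP(E_i)$ equals the right side of (\ref{P1}) up to a factor $1+O(\delta')+o(1)$. Since $\delta'$ is arbitrary, (\ref{P1}) is an asymptotic equality. Moreover, all but a vanishing fraction of $P_1$ comes from jammed configurations with $V\simeq N/x+\Delta/2$.

To find $P_0$, let $\pi_s$ be the probability that an interval is light and has length $s$. For any $z>0$,
\[
P_0=z^{-N}\Big(\sum_{s\le3}\pi_sz^s\Big)^MP^{(z)}(\text{mass }N),
\]
where under $P^{(z)}$ the lengths are independent with law proportional to $\pi_sz^s$. At fixed $\rho$, the choice $z=\gamma^{-1/2}$ gives $P_0\le\gamma^{N/2}e^{o(N)}=o(P_1)$, which proves the last claim.

At fixed $x$, we choose $z=x$. The prefactor becomes $\exp[-N\lambda(x)+O(\gamma N)]$. If $N\ge\gamma^{-1/2}$, then $P_0=o(P_1)$ and $Q\to\infty$, as required. If $N<\gamma^{-1/2}$, an interval longer than one occurs under $P^{(x)}$ with probability $O(\gamma N)=o(N^{-1/2})$. The number of single particles is binomial with mean $N+o(1)$. Hence $P_0\simeq e^{-N\lambda(x)}/\sqrt{2\pi N}$, and the dominant configurations have $V=N$. By (\ref{neutral}), neutrality multiplies the odds $P_1/P_0$ by $[2x/(x+1)]^{1/2}$. Inserting $\eta M\simeq4\gamma^2N/x$ gives (\ref{Q}).

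({\em vi}) {\em Proof of Theorem 3.} Here $\Delta$ is of order $N$, and $N\to\infty$ because $\theta=O(\gamma^4N)$. Under $P$, the number $m$ is binomial with mean close to $\sqrt{\theta\Delta}$. Any fixed relative deviation has probability $O(e^{-c\sqrt N})$. Fix a small $\delta>0$. By (\ref{f}) and (\ref{light}), uniformly for $0\le s\le(1-\delta)\Delta$, the probability that $M-1$ (or $M$) intervals have mass $N-s$ is asymptotic to
\begin{equation}
\sqrt{\theta\Delta/\pi}\;(\Delta-s)^{-3/2}\,e^{-\theta\Delta/(\Delta-s)} .
\label{llt}
\end{equation}
This is of order $1/N$, so the exceptional events remain negligible after conditioning. In the steady state with given $s$, therefore,
\[
m^2\simeq\theta\Delta,\qquad h\simeq\Delta-s,\qquad V\simeq V_0\equiv N/x+\Delta/2,
\]
and any fixed relative error has probability $O(e^{-c\sqrt N})$. Since $V_0$ does not depend on $s$, the factor (\ref{neutral}) drops out of $\Pi(s)$. For $s\ge4$, $\Pi(s)$ is thus asymptotic to $\eta f_1(s)$ times the ratio of (\ref{llt}) to its value at $s=0$. This proves (\ref{phi}).

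To decide monotonicity, we use (\ref{ratio}) in three ranges of $s$.

First let $\delta\Delta\le s\le(1-\delta)\Delta$. By ({\em ii}), with probability $1-o(1)$, the marked interval has $s/2+o(N)$ level steps, the other heavy intervals have $h/2+o(N)$, and $G=V_0+o(N)$. The quantity (\ref{var}) is at most $N$, so we may insert these values in its average. Equations (\ref{ratio}) and (\ref{I}) give
\[
D(s)=1+\frac1{2s}-\frac1{4V_0}+o(1/N),\qquad
I(s)=1+\frac3{2(\Delta-s)}-\frac1{4V_0}-\frac{\theta\Delta}{(\Delta-s)^2}+o(1/N).
\]
The terms in $V_0$, which come from neutrality, cancel in the ratio. Uniformly in this range,
\begin{equation}
\Delta\Big[\frac{p(s+1)}{p(s)}-1\Big]\to-\frac{(2y-1)^2+(2\theta-1)y}{2y(1-y)^2}.
\end{equation}
The limit is negative throughout if $\theta>1/2$. If $\theta<1/2$, it is positive precisely between the roots (\ref{ypm}).

Next let $s\le\delta\Delta$. Then $h\ge\Delta/2$ except with probability $O(e^{-c\sqrt N})$, so (\ref{Iheavy}) gives $I(s)\le1+5/\Delta$. By (\ref{D}), $p(s+1)<p(s)$ provided $\delta<\min(\delta_0,c_0/5)$.

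Finally let $s\ge(1-\delta)\Delta$. Here $D(s)\ge1-O(\Delta^{-2})$, so it suffices to show that $I(s)\le1-1/\Delta$. There are two cases.

If $\langle h\rangle_s>2\delta\Delta$, then $K\le N-s-h$ gives $0\le\langle K\rangle_s\le N/x-\delta\Delta$. This forces $x$ to be bounded, so $N=O(\gamma M)$. Equation (\ref{Ilight}) then yields $I(s)\le(1+o(1))[1-\delta(x-1)]$, which is enough.

If $\langle h\rangle_s\le2\delta\Delta$, then $h\le4\delta\Delta$ with probability at least $1/2$. We have $m_0^2\simeq\theta\Delta/64$. For small $\delta$, the conditions $h\le4\delta\Delta$ and $m\ge m_0$ imply $m^2\ge4T$. The quantity averaged in (\ref{Iheavy}) is then at most $-m^2/(2T^2)\le-c/(\delta^2\Delta)$, with $c$ independent of $\delta$. In all other cases it is at most $2/m_0^2=O(1/\Delta)$. For small $\delta$ the negative contribution dominates, and $I(s)\le1-1/\Delta$.

({\em vii}) {\em Proof of Theorem 4.} The hypothesis says that $m_0\ge\sqrt{8N}$. For $N\ge8$ and $m\ge m_0$, we have $m^2\ge4(N+m)\ge4T$ and $m/T\ge\sqrt{2/N}$. The quantity averaged in (\ref{Iheavy}) is then at most $-1/N$. Hence $I(s)\le1-1/(2N)$ for all $s$, once $N$ exceeds an absolute constant. Monotonicity follows from (\ref{ratio}) and (\ref{D}). We use the second bound in (\ref{D}) for $4\le s\le\delta_0N$, and the first for all other $s$.

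Now fix $(\rho,\gamma)$. Since $f_1$ has infinite mean, there is a unique $\xi>0$ for which the length distribution proportional to $a_sf_1(s)e^{-\xi s}$ has mean $N/M$. Using this law in place of the one under $P$ leaves the conditioned state unchanged. By the local central limit theorem, the probability that $M-1$ intervals have mass $N-s$ is $O(M^{-1/2})$ for all $s$. For fixed $s$, it is asymptotic to the probability that $M$ intervals have mass $N$, which is of order $M^{-1/2}$.

By Chebyshev's inequality, $V/M$ deviates from its mean by a fixed amount with probability $O(1/M)$. It therefore stays concentrated after conditioning, and the factor (\ref{neutral}) again drops out. Thus $p(s)$ converges to the normalized distribution proportional to $s\,a_sf_1(s)e^{-\xi s}$. We also have $\Pi(s)=O(e^{-\xi s})$ uniformly in $L$, and summing over the $M$ intervals bounds the largest cluster.

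Finally, $\sum_sf_1(s)z^s=(1+\sqrt{1-z})^{-2}$. As $\gamma\to0$, the condition on the mean length becomes $2\gamma^3/\sqrt\xi\simeq\rho/(1-\rho)$, which gives the stated slope. This completes the proofs.

{\it Conclusions.} We have shown that a driven two-species lattice gas with local rules passes through all three stages proposed in \cite{GSZ}. Small systems contain only travellers, intermediate ones a single jam, and large ones many jams with a slowly decaying size distribution. The boundary $\gamma_c(\rho,L)$ is non-monotonic in $L$ and tends to zero, with the two branches given in (\ref{gc}).

The exact balance also shows what the mean-field theory omits. The term $-m^2$ in (\ref{R}) is the reduction of the traveller current by secondary blockages. It pulls the jam below its mean-field size, so that $s_o$ grows more slowly than $L$ before the peak disappears. Both effects were seen in the two-lane simulations \cite{GSZ}.

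Our proofs rely on the product form of the steady state, and no such form is known for the original two-lane rules. For that model we can offer only a heuristic estimate. Blocking $W$ lanes requires $2W$ travellers, whose density is of order $\gamma$, and a small blockage lives for a time of order $1/\gamma$. This suggests $\eta\propto\gamma^{2W-1}$ and $L_c\propto\gamma^{2-4W}$. The crossover length would then grow as $\gamma^{-2}$ for one lane and as $\gamma^{-6}$ for two, which would explain why the second lane has such a large effect. We conjecture that the exponent $6$, and the loss of the peak at half of the mean-field size, hold on two lanes as $\gamma\to0$. Both can be tested by simulation.

\end{document}
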